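\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{parskip}

\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nr}{\mathrm n}
\newcommand{\Eis}{\mathcal E}
\newcommand{\ZZ}{\mathcal Z}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title{Global theta lifts from $G_2$ to $\PGSp_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a cuspidal representation $\pi$ of the split group $G_2$ over a number field, generic or not, has a non-zero theta lift to $\PGSp_6$. The lift vanishes exactly when the forms in $\pi$ restrict to cusp forms on $\SL_3$. It is non-zero if the local lifts at the finite places are non-zero and the standard $L$-function does not vanish at $s=1$. For tempered $\pi$ these two conditions are also necessary. The proof is a global version of period ping-pong.
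\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a number field. The split adjoint group $\mathcal G$ of type $E_7$ contains a dual pair $G\times G'$, where $G$ is split of type $G_2$ and $G'=\PGSp_6$. Let $\Pi$ be the minimal automorphic representation of $\mathcal G$ \cite{GRS97a,GS20}. The theta lift $\Theta(\pi)$ of an irreducible cuspidal representation $\pi$ of $G$ is the span of the functions
\[
\theta(\phi,\varphi)(h)=\int_{G(k)\backslash G(\A)}\phi(gh)\,\overline{\varphi(g)}\,dg,\qquad \phi\in\Pi,\ \varphi\in\pi .
\]
We ask when $\Theta(\pi)$ is non-zero.

For classical dual pairs, this question is decided by the local lifts and the behaviour of the standard $L$-function at one point \cite{Ya14,GQT}. The proof rests on the doubling see-saw, which has no counterpart for exceptional pairs. For $G\times G'$, Ginzburg, Rallis and Soudry \cite{GRS97b} proved that $\Theta(\pi)\neq0$ if $\pi$ is globally generic. Cauchi, Lemma and Rodrigues Jacinto \cite{CLR} work over $\mathbb Q$ and treat representations with a non-zero Fourier coefficient attached to a cubic algebra $\mathbb Q\times K$. Gan and Savin gave a criterion for the lift in the opposite direction \cite{GS20}, and solved the $p$-adic problem \cite{GS23}. As far as we know, there was no criterion for a general $\pi$.

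The non-degenerate Fourier coefficients of $\pi$ along the Heisenberg parabolic are indexed by \'etale cubic algebras $E$. Each $E$ also determines a quasi-split form $H_E$ of $\Spin_8$ and a see-saw
\[
\begin{array}{ccc}
H_E & & \PGSp_6\\
| & \times & |\\
G_2 & & \SL_2(E)/\mu_2 .
\end{array}
\]
A coefficient of type $E$ of a lift to $G_2$ is a period over $\SL_2(E)$. That period of $\Theta(\pi)$ is formally the integral of $\pi$ against the lift of the constant function to $H_E$, which belongs to a degenerate principal series $I(1/2)$. Restricted to $G_2$, this series returns the coefficient of type $E$. Cycles of this kind are the \emph{period ping-pong} of Gan and Savin \cite{GS23}, which Baki\'c, Gan and Savin \cite{BGS} use to prove Howe duality and multiplicity one for $p$-adic $\SL_3$ dual pairs. We carry their idea over to number fields. There the last step of the cycle is the integral of Gurevich and Segal \cite{GuS15,Se17}, and it brings in the $L$-function.

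Our first result, Theorem \ref{T:periods}, holds for every $\pi$.

\begin{mainthm}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\Theta(\pi)\neq0$;
\item $\pi$ has a non-zero Fourier coefficient of type $k\times K$, for some \'etale quadratic algebra $K$;
\item some form in $\pi$ has a non-cuspidal restriction to $\SL_3\subset G$.
\end{enumerate}
\end{mainthm}

The implication (b)$\Rightarrow$(a) is essentially that of \cite{CLR}. The main result is a local-global criterion, which combines Theorems \ref{T:sufficient} and \ref{T:necessary}. Let $L^S(s,\pi)$ be the partial standard $L$-function, of degree $7$. It is meromorphic by \cite{Se17}. Consider two conditions:
\begin{itemize}
\item[(Loc)] $\Hom_{G(k_v)}(\Pi_v,\pi_v)\neq0$ for every finite place $v$;
\item[(L)] $L^S(s,\pi)$ does not vanish at $s=1$, for any finite set $S$ containing the archimedean and the ramified places. A pole is allowed.
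\end{itemize}

\begin{mainthm}
If \textup{(Loc)} and \textup{(L)} hold, then $\Theta(\pi)\neq0$. Conversely, if $\Theta(\pi)\neq0$ then \textup{(Loc)} holds, and so does \textup{(L)} provided that $\pi_v$ is tempered for infinitely many $v$.
\end{mainthm}

There is no condition at the archimedean places. By \cite{GS23}, (Loc) can fail only at a place where $\pi_v$ is a non-generic discrete series representation. Thus, for example, an eigenform of level one that satisfies (L) has a non-zero lift, and has a non-zero coefficient for some cubic algebra that is not a field. We do not prove that (L) holds for every tempered $\pi$, and we do not treat the anisotropic forms of $G_2$ studied in \cite{GrS98}. No trace formula is used; for recent results on $G_2$ obtained with one, see \cite{Ta26}.

Two difficulties are absent from the local setting. The theta integral of the constant function diverges. Also, the Eisenstein series for $I(s)$ has a pole at $s=1/2$, so that $L^S(1,\pi)$ is seen only by its second Laurent coefficient. We avoid a regularized Siegel--Weil formula by integrating $\pi$ against the two-variable Borel Eisenstein series of $H_E$. Four polar lines meet at the relevant point. If $\Theta(\pi)=0$ then two of them disappear, and this forces both Laurent coefficients to vanish on a large submodule of $I(1/2)$. The quotient by that submodule accounts for (Loc).

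The comparison of degenerate Eisenstein series as residues of a common one is familiar from \cite{Ik96,Ji98}. Exceptional lifts have been shown to be non-zero by combining a Rankin--Selberg integral with a Siegel--Weil formula in \cite{GS20} and, with the integral used here, by Pollack \cite{Po23} for the compact $F_4$.

\subsection*{Overview}
Section \ref{S:subgroups} describes some subgroups of $G$. Section \ref{S:periods} shows that many periods of $\pi$ vanish when (b) fails. Section \ref{S:minimal} recalls two Fourier expansions of $\Pi$, and Section \ref{S:eisenstein} contains the argument with Eisenstein series. These pieces are put together in Section \ref{S:pingpong}. The converse in Theorem B is proved in Section \ref{S:tempered}. Appendix \ref{S:orbits} describes the stabilizers in $G$ of the points of a flag variety of $H_E$.

\subsection*{Notation and conventions}
We write $[C]=C(k)\backslash C(\A)$ and fix a non-trivial character $\psi$ of $k\backslash\A$. Automorphic representations are spaces of smooth forms, so the whole adelic group acts. Throughout, $\pi$ is an irreducible space of cusp forms on $G$. If $[C]$ has finite volume, we normalize it to be $1$ and put
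\[
F_C(g)=\int_{[C]}F(cg)\,dc .
\]
An equation such as $F_C=0$ is meant for all $g$. Parabolic induction is normalized.

We call a connected linear $k$-group \emph{good} if its quotient by the unipotent radical is semisimple, simply connected and quasi-split. Unipotent groups are good. If $C$ is good then it has no algebraic characters, $[C]$ has finite volume, and $C(k)C(k_v)$ is dense in $C(\A)$ for every $v$, by strong approximation.

\section{Some subgroups}\label{S:subgroups}

We realize $G$ as the automorphism group of the split octonion algebra $\OO$, with norm $\nr$ and trace $\tr$; see \cite{SV00} and \cite[Appendix A]{BGS}. A subspace of trace zero elements is \emph{null} if the product vanishes on it. A non-zero null subspace has dimension $1$ or $2$. Its stabilizer is a maximal parabolic subgroup, whose unipotent radical fixes it pointwise.

Let $\alpha$ (short) and $\beta$ (long) be the simple roots, and let $U_\gamma$ denote the root groups. The Heisenberg parabolic $P=MN$ stabilizes a null plane, and $U_\alpha\subset M$. The other standard maximal parabolic $Q=LV$ stabilizes a null line, and $U_\beta\subset L$. Put
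\[
Z=U_{3\alpha+2\beta},\qquad Y=U_{3\alpha+\beta}Z .
\]
Then $Z$ is the center of $N$. The vector group $Y$ is normal in $Q$, and $L(k)$ is transitive on its lines. The long root groups generate $\SL_3$. The unipotent radicals of both maximal parabolics of $\SL_3$ are $G(k)$-conjugate to $Y$.

The characters $\psi_f$ of $[N]$ are indexed by the cubic forms $f$ on the null plane. We write $f=(f_0,f_1,f_2,f_3)$, where $f_i$ governs the restriction of $\psi_f$ to $U_{i\alpha+\beta}$. The non-zero $M(k)$-orbits are as follows: the forms with a triple root, the forms with a double root, and one orbit of separable forms for each \'etale cubic algebra $E$. The latter are said to have \emph{type $E$}. We call $f$ \emph{isotropic} if it has a non-trivial zero over $k$, that is, if it is conjugate to a form with $f_3=0$. We write $\varphi_f$ for the $(N,\psi_f)$-coefficient of a function $\varphi$ on $[G]$.

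For a unital subalgebra $A\subset\OO$, let $G_A$ be its pointwise stabilizer. Every \'etale quadratic algebra $K$ embeds in $\OO$, and $G_K$ is the quasi-split group $\mathrm{SU}(K^\perp)$. If $K$ is split, we may take it to be the diagonal in the algebra of Zorn matrices. Then $G_K=\SL_3$, an element $b\in K^\perp$ is a pair $(u,u')$ of a vector and a covector, and $\nr(b)=-u\cdot u'$.

For every $K$ there is an element $b\in K^\perp$ with $\nr(b)=0$ and $\dim Kb=2$. This is clear if $K$ is split. If $K$ is a field, any non-zero isotropic vector of $K^\perp$ will do. Let $U_K$ be the stabilizer in $G_K$ of such a $b$.

\begin{lemma}\label{L:UK}
Up to conjugation in $G(k)$ we have $Z\subset U_K\subset N$. There is a separable binary quadratic form $q$, with splitting algebra $K$, such that $\psi_f$ is trivial on $U_K(\A)$ if and only if $q$ divides $f$.
\end{lemma}
\begin{proof}
Over $\bar k$ we may take $K$ diagonal and $b=(e_1,e_3)$. Then $U_K$ is the upper triangular unipotent subgroup of $\SL_3$. The plane $Kb$ is null. It is defined over $k$, so we may assume that its stabilizer is $P$. For the diagonal torus of $\SL_3$, the group $U_K$ is the product of the three long root groups in $N$. Hence the forms trivial on $U_K$ are spanned by the two middle weight vectors. These are the forms that vanish on both weight lines of $Kb$. The weight lines are the two eigenlines of $K$, so the Galois group permutes them as it permutes the two homomorphisms $K\to\bar k$.
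\end{proof}

\section{Some periods}\label{S:periods}

\subsection{Generalities}
We shall unfold integrals over $[\mathbf G]$, for $\mathbf G=G$ or $\Sp_6$, in the following way. Let $S\subset\mathbf G$ be a $k$-subgroup with a good normal subgroup $C$. Let $F$ be a function on $[\mathbf G]$ with $F_C=0$, and let $\eta$ be left invariant under $S(k)$ and $C(\A)$. Then
\begin{equation}\label{E:unfold}
\int_{S(k)\backslash\mathbf G(\A)}\eta(g)\overline{F(g)}\,dg=0
\end{equation}
whenever the integral converges absolutely. Indeed, one integrates first over $S(k)\backslash S(k)C(\A)=[C]$.

\begin{lemma}\label{L:mean}
Let $C$ be good and let $U\subset C$ be a unipotent $k$-subgroup. If $F$ is a bounded continuous function on $[C]$ with $F_U=0$, then $\int_{[C]}F=0$.
\end{lemma}
\begin{proof}
Let $\mathcal V\subset L^2([C])$ be the closed span of the right translates of $F$. Take $\eta\in C_c(C(\A))$ with integral $1$. The functional $\xi\mapsto\int\eta(c)\xi_U(c)\,dc$ is bounded on $L^2([C])$. It kills $\mathcal V$, and does not kill the function $1$. The orthogonal projection of $1$ to $\mathcal V$ is invariant, hence constant, hence zero.
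\end{proof}

\begin{lemma}\label{L:constant}
A smooth function $\xi$ on $[G]$ with $\xi_f=0$ for all $f\neq0$ is constant.
\end{lemma}
\begin{proof}
We have $\xi_Z=\xi_Y=\xi_N$. This function is left invariant under $Q(k)$, $P(k)$ and $N(\A)$, which generate a dense subgroup of $G(\A)$. So it is a constant $c$, and $(\xi-c)_Z=0$. Every character of $[Y]$ is trivial on an $L(k)$-conjugate of $Z$. Hence all Fourier coefficients of $\xi-c$ along $Y$ vanish.
\end{proof}

\subsection{Anisotropic representations}
The next lemma uses the method of raising orbits, as in \cite[\S3]{Ga05} and \cite{JLS}.

\begin{lemma}\label{L:aniso}
The following conditions on $\pi$ are equivalent:
\begin{enumerate}[(i)]
\item $\varphi_f=0$ for all $\varphi\in\pi$ and all $f$ of type $k\times K$, for every $K$;
\item $\varphi_f=0$ for all $\varphi\in\pi$ and all isotropic $f$;
\item $\varphi_Y=0$ for all $\varphi\in\pi$, that is, all forms in $\pi$ are cuspidal on $\SL_3$.
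\end{enumerate}
\end{lemma}
\begin{proof}
Since $\varphi_Y=\sum_{f_3=0}\varphi_f$, conditions (ii) and (iii) are equivalent, and they imply (i). Assume (i). The coefficient for $f=0$ vanishes by cuspidality, so two orbits remain.

Suppose that $\varphi_f\neq0$ for $f=(0,0,1,0)$. After translating $\varphi$, its $\psi_f$-coefficient along $U_{2\alpha+\beta}Y$ is a non-zero function on the Jacobi group $\SL_2\ltimes V/Y$, with a non-trivial central character. Integrating it over $[V/Y]$ against a suitable theta function gives a non-zero genuine automorphic function on the metaplectic cover of $\SL_2(\A)$. That function has a non-zero Fourier coefficient along $U_\beta$ of some index $c\neq0$. Otherwise it would be left invariant under $U_\beta(\A)$ and $\SL_2(k)$, hence constant. Unfolding the theta series expresses this coefficient as an integral over $U_\alpha(\A)$ of translates of $\varphi_{(c,0,1,0)}$. But $(c,0,1,0)$ is separable and isotropic, which contradicts (i). So the coefficients with a double root vanish.

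Suppose that $\varphi_f\neq0$ for $f=(1,0,0,0)$, and expand $\varphi_f$ along $U_\alpha$. The constant term vanishes because $\varphi_V=0$. Hence $\varphi$ has a non-zero coefficient along $V$ for a character $\chi$ that is non-trivial only on $U_\alpha$. Put $C=U_\alpha U_{2\alpha+\beta}Y$. The groups $U_{\alpha+\beta}$ and $U_{-\beta}$ normalize $(C,\chi)$, their commutators lie in $C$, and $\chi$ puts them in duality. By root exchange \cite[\S7.1]{GRS11}, the coefficient along $CU_{-\beta}$ is non-zero as well. The reflection in $\beta$ carries this group to $N$, and the character to one supported on $U_{\alpha+\beta}$. This is a coefficient with a double root, a contradiction.
\end{proof}

We call $\pi$ \emph{anisotropic} if it satisfies these conditions.

\begin{prop}\label{P:vanishing}
Let $\pi$ be anisotropic. Let $A\subset\OO$ be a unital subalgebra that is generated by two elements and is not a quaternion division algebra. Then $G_A$ has a good normal subgroup $C$ such that $\varphi_C=0$ for all $\varphi\in\pi$.
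\end{prop}
\begin{proof}
The algebra $A$ is generated by a space $W$ of trace zero elements with $\dim W\leq2$.

Assume first that $\nr$ vanishes on $W$. If $W=0$, take $C=G$. If $W\neq0$ is null, take the unipotent radical of its stabilizer. Otherwise $W=\langle a,b\rangle$ with $c=ab\neq0$. Then $kc$ is a null line and $ac=bc=0$. We may assume that the stabilizer of $kc$ is $Q$, so that $G_A\subset Q$. The trace zero annihilator of $c$ has weights $\alpha$, $\alpha+\beta$ and $2\alpha+\beta$, so $Y$ fixes it pointwise. Take $C=Y$.

Now let $a\in W$ have non-zero norm, and put $K=k[a]$. Then $G_A$ is the stabilizer in $G_K$ of some $b\in K^\perp$. We have $\varphi_{U_K}=0$, by Lemma \ref{L:UK} and Lemma \ref{L:aniso}(ii). There are four cases.
\begin{itemize}
\item If $b=0$, take $C=G_K$ and apply Lemma \ref{L:mean}.
\item If $\nr(b)=0$ and $\dim Kb=2$, take $C=U_K$.
\item If $\dim Kb=1$, then $K$ is split and $G_A$ is the stabilizer in $\SL_3$ of a vector or a covector. Take its unipotent radical, which is conjugate to $Y$.
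\item If $\nr(b)\neq0$, then $A$ is a quaternion algebra, so $A\cong M_2(k)$. Choosing $K\subset A$ split, we see that $G_A$ is conjugate to the upper left $\SL_2\subset\SL_3$. Take $C=G_A$.
\end{itemize}
In the last case we need the vanishing of the $\SL_2$-period of a cuspidal function on $\SL_3$, as in \cite{AGR}. Expand $\varphi$ along the group $Y'$ of entries $(1,3)$ and $(2,3)$. The constant term is zero, and $\SL_2(k)$ is transitive on the non-trivial characters. Hence, with $U_{12}$ the upper unipotent subgroup of $\SL_2$,
\[
\int_{[\SL_2]}\varphi(h)\,dh=\int_{U_{12}(k)\backslash\SL_2(\A)}\int_{[Y']}\varphi(yh)\,\overline{\psi(y_{23})}\,dy\,dh .
\]
The right side contains the constant term along the entries $(1,2)$ and $(1,3)$, so it is zero.

To justify the unfolding, let $h$ lie in a Siegel set. The sum of the absolute values of the Fourier coefficients at $h$ is bounded by a power of $\|h\|$ times the supremum over $y$ of finitely many derivatives of $\varphi$ at $yh$. This decreases rapidly, because $(yh)^{-1}$ shrinks the rational vector $e_1$ by a factor comparable to a positive power of $\|h\|$.
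\end{proof}

\section{The minimal representation}\label{S:minimal}

We use two maximal parabolic subgroups of $\mathcal G$, described in \cite{MS97,GrS98,GS23}. We let $\Sp_6$ act through $G'$.

The unipotent radical $\mathcal N$ of the Siegel parabolic is the space $J$ of hermitian $3\times3$ matrices over $\OO$, on which $G$ acts entrywise. It is normalized by the Siegel parabolic $P'$ of $\Sp_6$, whose unipotent radical $N'\subset\mathcal N$ consists of the symmetric matrices over $k$. The $(1,1)$ entry is a long root subgroup $Z'$ of $\Sp_6$. The longest Weyl element of $\Sp_6$ carries $\mathcal N$ to the opposite radical $\bar{\mathcal N}$. The trace form identifies the characters of $[\mathcal N]$ with the elements $X\in J(k)$. A non-zero $X$ has \emph{rank one} if
\begin{equation}\label{E:rankone}
\nr(X_{ij})=X_{ii}X_{jj},\qquad X_{ij}X_{jl}=X_{jj}X_{il}\qquad(\{i,j,l\}=\{1,2,3\}).
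\end{equation}

The unipotent radical $\mathcal H$ of the Heisenberg parabolic has center $Z$, meets $G$ in $N$, and is normalized by $\Sp_6$. Let $J'$ be the Jordan algebra of self-adjoint operators on the symplectic space $k^6$, on which $\Sp_6$ acts by conjugation. The characters of $[\mathcal H]$ are indexed by $w\in k\oplus J'\oplus J'\oplus k$. If $w$ restricts to $\psi_f$ on $N$, then its first coordinate is $f_0$. An element of the minimal orbit with first coordinate $f_0\neq0$ has the form $f_0(1,t,t^\#,N_{J'}(t))$ with $t\in J'$. Its stabilizer in $\Sp_6$ is the centralizer $C_t$ of $t$.

Write $\phi_X$ and $\phi_w$ for the Fourier coefficients of $\phi\in\Pi$. Since $\phi$ has uniform moderate growth, $\sum_X|\phi_X|$ and $\sum_w|\phi_w|$ have moderate growth. Let $v$ be a finite place. The groups $\mathcal N(k_v)$ and $\bar{\mathcal N}(k_v)$ generate a subgroup of finite index in $\mathcal G(k_v)$, and $\Pi_v$ is irreducible of infinite dimension. Therefore
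\begin{equation}\label{E:noinv}
\text{no non-zero functional on $\Pi$ is invariant under $\mathcal N(\A)$ and $\bar{\mathcal N}(\A)$.}
\end{equation}

\begin{prop}\label{P:minimal}
\begin{enumerate}[(i)]
\item Let $X\neq0$. The coefficient $\phi_X$ is non-zero for some $\phi$ if and only if $X$ has rank one. It is left invariant under $C(\A)$ for every good subgroup $C\subset G$ fixing $X$.
\item Let $w\neq0$. The coefficient $\phi_w$ vanishes unless $w$ is in the minimal orbit. It is left invariant under $C(\A)$ for every good subgroup $C\subset\Sp_6$ fixing $w$.
\end{enumerate}
\end{prop}
\begin{proof}
This is well known. Fix a place $v$ of odd residue characteristic. By \cite[Theorems 1.1 and 6.1]{MS97}, the kernels of $\Pi_v\to(\Pi_v)_{\mathcal N}$ and of $(\Pi_v)_Z\to(\Pi_v)_{\mathcal H}$ are the spaces $C_c^\infty(\Omega)$, where $\Omega$ is the minimal orbit of characters in each case. The unipotent radical acts by multiplication by characters, and the Levi factor acts geometrically up to a character.

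This gives the vanishing statements. It also shows that the functionals $\phi\mapsto\phi_X(1)$ and $\phi\mapsto\phi_w(1)$ are invariant under $C(k_v)$. They are invariant under $C(k)$ too, hence under $C(\A)$ by strong approximation. Finally, some $\phi_X$ with $X\neq0$ is non-zero, by \eqref{E:noinv} applied to evaluation at $1$. The rational points of the Levi factor are transitive on the elements of rank one, so this holds for all of them.
\end{proof}

\section{Eisenstein series on $\Spin_8$}\label{S:eisenstein}

In this section $E$ is a cubic \emph{field}, and $H=H_E\supset G$ is the group of Appendix \ref{S:orbits}. Its relative root system is that of $G$. The rank one group of a short root is $\mathrm{Res}_{E/k}\SL_2$, and that of a long root is $\SL_2$. Let $B_E$ be the Borel subgroup, and let $P_E\supset P$ and $Q_E\supset Q$ be the maximal parabolics.

\subsection{The Rankin--Selberg integral}
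For $\lambda=(x,y)\in\mathbb C^2$, let $I_B(\lambda)$ be the representation induced from the character $\alpha^\vee(e)\beta^\vee(t)\mapsto|e|_E^y\,|t|^x$ of $B_E(\A)$. The simple reflections act by
\[
s_\alpha(x,y)=(x+3y,-y),\qquad s_\beta(x,y)=(-x,x+y).
\]
The parameters of $\lambda$ at the positive roots are $y$, $x+y$, $x+2y$ for the short roots, and $x$, $x+3y$, $2x+3y$ for the long roots. The degenerate principal series
\[
I(s)=\mathrm{Ind}_{P_E}^H\,\delta_{P_E}^{s/5}
\]
is a submodule of $I_B(s+\frac32,-1)$. Sections are finite under a maximal compact subgroup unless we call them smooth.

Let $\Eis_B$, $\Eis_P$ and $\Eis_Q$ be the Eisenstein series attached to characters of $B_E$, $P_E$ and $Q_E$. For each of them put
\[
\ZZ_*(\Phi,\varphi)=\int_{[G]}\Eis_*(\Phi)(g)\,\overline{\varphi(g)}\,dg,\qquad\varphi\in\pi .
\]
Eisenstein series are meromorphic with values in the functions of uniform moderate growth, and are continuous in the smooth section \cite{MW95,La08}. So $\ZZ_*$ is meromorphic, and residues can be taken under the integral sign. We need the main theorem of \cite{Se17} at one point.

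\begin{thm}[Segal]\label{T:segal}
Suppose that $\pi$ has a non-zero coefficient of type $E$. For a sufficiently large $S$, there are $\varphi\in\pi$ and a smooth holomorphic section $\Phi_s$ of $I(s)$ such that
\[
\ZZ_P(\Phi_s,\varphi)=\frac{L^S(s+\frac12,\pi)\,\zeta_k^S(s+\frac32)}{\zeta_k^S(s+\frac52)\,\zeta_E^S(s+\frac32)\,\zeta_k^S(2s+1)}\;d(s),
\]
where $d(s)$ is holomorphic and non-zero at $s=1/2$.
\end{thm}

Here the theorem is applied to $\bar\pi$, which has the same types of coefficients and the same $L$-function as $\pi$.

\subsection{A submodule of $I(1/2)$}
Let $\xi_F$ be the completed zeta function of $F=k$ or $E$, and put $c_F(t)=\xi_F(t)/\xi_F(t+1)$. This function has a simple pole at $t=1$, is holomorphic at $t=0$ and $t=2$, and satisfies $c_F(0)=-1$. The standard intertwining operators are
\[
\mathsf M(s_\alpha,\lambda)=c_E(y)\,\mathsf N(s_\alpha,\lambda),\qquad \mathsf M(s_\beta,\lambda)=c_k(x)\,\mathsf N(s_\beta,\lambda).
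\]
The normalized operators $\mathsf N$ are tensor products of local operators. They are holomorphic for $\mathrm{Re}\,y>-1$ and $\mathrm{Re}\,x>-1$, respectively. At the parameter $1$, each is induced from the projection of a principal series of $\SL_2$ onto the trivial representation. Hence
\[
\mathsf A(x)=\mathsf N(s_\alpha,(-x,1))\circ\mathsf N(s_\beta,(x,1-x)):\ I_B(x,1-x)\longrightarrow I(\tfrac32-x)
\]
is well defined and holomorphic near $x=1$. Let $R=\bigotimes'_vR_v\subset I(1/2)$ be the image of $\mathsf A(1)$. At $x=1$ both local operators are non-zero multiples of convergent integrals that preserve positivity. So $R_v$ contains the spherical vector for every $v$.

\begin{prop}\label{P:local}
\begin{enumerate}[(i)]
\item If $E_v$ is not a field, in particular if $v$ is archimedean, then $R_v=I_v(1/2)$.
\item Let $E_v$ be a field. If $\pi_v$ is a $G(k_v)$-quotient of $I_v(1/2)/R_v$, then $\Hom_{G(k_v)}(\Pi_v,\pi_v)=0$.
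\end{enumerate}
\end{prop}
\begin{proof}
(i) Write $E_v=k_v\times K$, and accordingly $s_\alpha=s's_1$. The coordinate $y$ splits into two coordinates $y_1$ and $y'$. In the coordinates $(x;y_1,y')$, the operator $\mathsf A_v(1)$ is the composite of
\[
(1;0,0)\xrightarrow{\ s_\beta\ }(-1;1,1)\xrightarrow{\ s_1\ }(0;-1,1)\xrightarrow{\ s'\ }(2;-1,-1).
\]
The second arrow lands in the submodule $I_1$ induced from the trivial representation of the factor $\SL_2(k_v)$ of $\SL_2(E_v)$. The third arrow maps $I_1$ onto $I_v(1/2)$, by exactness of induction.

The composite of the first two arrows is induced from the Levi subgroup with Weyl group $\langle s_1,s_\beta\rangle$, whose derived group is $\SL_3$. On that subgroup it is a non-zero map into the space of functions on $k_v^3\smallsetminus\{0\}$ that are homogeneous of degree $|\cdot|^{-1}$. Up to a twist, this is the representation $1_{\GL_2}\times|\cdot|^{\pm1/2}$ of $\GL_3(k_v)$. It is irreducible over every local field, since the first reducibility occurs at the exponents $\pm3/2$ \cite{Ze80,HL99}. It stays irreducible on $\SL_3(k_v)$. For archimedean $v$ this is clear, and for finite $v$ it holds because the cuspidal support is not preserved by any non-trivial twist. So the first two arrows map onto $I_1$.

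(ii) Let $\Pi_D$ be the minimal representation of the rank two form of $E_6$ attached to a cubic division algebra $D$ over $k_v$. That group contains $H(k_v)$, and $G$ forms a dual pair with $PD^\times$ in it. We use two results of Gan and Savin. First, the quotient of $I_v(1/2)$ by the submodule generated by the spherical vector is a quotient of $\Pi_D$. It is the representation $V_1'\cong\Theta_D(1)$ of \cite[Theorem 17.6 and its proof]{GS22}. Second, an irreducible representation of $G(k_v)$ is a quotient of exactly one of $\Pi_D$ and $\Pi_v$ \cite[Theorem 1.1]{GS23}. Since $R_v$ contains the spherical vector, the claim follows.
\end{proof}

\subsection{The second term}

\begin{prop}\label{P:second}
Let $\pi$ be anisotropic, let $\varphi\in\pi$, and let $\Phi_\lambda$ be a standard section of $I_B(\lambda)$. Then $\ZZ_P(\mathsf A(x)\Phi_{(x,1-x)},\varphi)$ is holomorphic and vanishes at $x=1$.
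\end{prop}
\begin{proof}
We first show that $\ZZ_Q=0$ identically. In the range of convergence, $\ZZ_Q$ unfolds to a sum over the $G(k)$-orbits on $Q_E(k)\backslash H(k)$. By Propositions \ref{P:orbits} and \ref{P:vanishing} and cuspidality, each stabilizer has a good normal subgroup $C$ with $\varphi_C=0$. The inducing character is trivial on $C(\A)$, since $C$ has no algebraic characters. So each term vanishes by \eqref{E:unfold}.

Now consider $\ZZ(\lambda)=\ZZ_B(\Phi_\lambda,\varphi)$ near $\lambda_0=(1,0)$. At $\lambda_0$ one positive root has parameter $0$, four have parameter $1$, and one has parameter $2$. Put
\[
\Delta(\lambda)=(x-1)(x+y-1)(x+2y-1)(x+3y-1).
\]
Factoring into rank one operators shows that $\Delta(\lambda)\mathsf M(w,\lambda)$ is holomorphic near $\lambda_0$ for every Weyl element $w$. An Eisenstein series has the same singularities as its cuspidal constant terms \cite[I.4.10, IV.1.9]{MW95}. Hence $\Delta\ZZ$ is holomorphic near $\lambda_0$. It vanishes on three lines.
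\begin{itemize}
\item \emph{The line $x=1$.} By induction in stages, the residue of $\Eis_B(\Phi_\lambda)$ along this line is a constant multiple of $\Eis_Q(\mathsf N(s_\beta,\lambda)\Phi_\lambda)$. We have just seen that $\ZZ_Q=0$.
\item \emph{The line $x+3y=1$.} We have $\Eis_B(\Phi_\lambda)=\Eis_B(\mathsf M(s_\alpha,\lambda)\Phi_\lambda)$. The operator is holomorphic near $\lambda_0$, and $s_\alpha$ carries this line to the previous one.
\item \emph{The line $y=0$.} The principal series of $\SL_2$ induced from the trivial character is irreducible over every local field. So on this line $\mathsf M(s_\alpha,\lambda)$ is the scalar $c_E(0)=-1$, and the functional equation gives $\Eis_B=0$.
\end{itemize}
Therefore
\[
\ZZ(x,y)=\frac{y\,h(x,y)}{(x+y-1)(x+2y-1)}
\]
with $h$ holomorphic near $\lambda_0$. On the line $x+y=1$ we have $x+2y-1=y$. So for generic $x$ near $1$, the residue of $\ZZ(x,y)$ at $y=1-x$ is $h(x,1-x)$.

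We compute this residue in a second way. The functional equation for $s_\beta$ reads
\[
\Eis_B(\Phi_\lambda)=c_k(x)\,\Eis_B(\mathsf N(s_\beta,\lambda)\Phi_\lambda),
\]
where the series on the right has parameter $(-x,x+y)$. We take its residue where the second coordinate equals $1$, using induction in stages through $P_E$. This gives
\[
h(x,1-x)=\kappa\,c_k(x)\,\ZZ_P(\mathsf A(x)\Phi_{(x,1-x)},\varphi),\qquad\kappa=\mathrm{Res}_{t=1}\,c_E(t)\neq0 .
\]
The left side is holomorphic at $x=1$, while $c_k(x)$ has a pole there.
\end{proof}

\section{Ping-pong}\label{S:pingpong}

\subsection{From $G_2$ to $\PGSp_6$}

\begin{prop}\label{P:ping}
If $\pi$ is not anisotropic, then $\Theta(\pi)\neq0$.
\end{prop}
\begin{proof}
By assumption, $\pi$ has a non-zero coefficient of some type $k\times K$. The forms of this type make up one $M(k)$-orbit, which contains a multiple of the form $q$ of Lemma \ref{L:UK}. So there is $\varphi\in\pi$ with $\varphi_{U_K}(1)\neq0$.

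Write $K=k[a]$, and let $b$ be the element that defines $U_K$. Put $(r_1,r_2,r_3)=(1,a,b)$ and $X_0=(\bar r_ir_j)\in J(k)$. Two octonions generate an associative algebra, so $X_0$ satisfies \eqref{E:rankone}. Its stabilizer in $G$ is $U_K$. Since $H^1(k,U_K)$ is trivial, we have $J(k)\cap G(\A)X_0=G(k)X_0$. By Proposition \ref{P:minimal} there is $\phi\in\Pi$ with $\phi_{X_0}(1)\neq0$.

Define a finite complex Borel measure $\mu$ on $J(\A)$ by
\[
\mu(\eta)=\int_{[G]}\ \sum_{X\in J(k)}\eta(g^{-1}X)\,\phi_X(g)\,\overline{\varphi(g)}\,dg .
\]
Its Fourier transform at $n\in\mathcal N(\A)$ is $\int_{[G]}\phi(gn)\overline{\varphi(g)}\,dg=\theta(n\phi,\varphi)(1)$. Suppose that $\Theta(\pi)=0$. Then $\mu=0$. Let $\mathcal C\subset U_K(\A)\backslash G(\A)$ be compact, and let $\eta$ be the characteristic function of $\{g^{-1}X_0:g\in\mathcal C\}$. Only the orbit $G(k)X_0$ contributes to $\mu(\eta)$. Unfolding and using Proposition \ref{P:minimal}(i), we get
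\[
\int_{\mathcal C}\phi_{X_0}(g)\,\overline{\varphi_{U_K}(g)}\,dg=0 .
\]
This holds for every $\mathcal C$, yet the integrand is continuous and non-zero at $g=1$. This is a contradiction.
\end{proof}

\subsection{From $\PGSp_6$ back to $G_2$}

\begin{lemma}\label{L:centralizer}
Let $t\in J'(k)$. The centralizer $C_t\subset\Sp_6$ is good. If $F$ is a smooth bounded function on $[\Sp_6]$ with $F_{Z'}=0$, then $F_{C_t}=0$.
\end{lemma}
\begin{proof}
Since $t$ is self-adjoint, $\langle p(t)v,v\rangle=0$ for every polynomial $p$ and every $v\in k^6$. Hence the forms induced on the multiplicity spaces of the $k[t]$-module $k^6$ are all alternating. So $C_t$ is an extension, by a unipotent group, of a product of symplectic groups over finite extensions of $k$. In particular it is good.

The same identity shows that each cyclic subspace $k[t]v$ is isotropic. It follows that a maximal $t$-stable isotropic subspace $\Lambda$ is Lagrangian. The unipotent radical of the stabilizer of $\Lambda$ is $\mathrm{Sym}^2\Lambda$, and its characters are indexed by the quadratic forms $T$ on $\Lambda$. Its intersection $U$ with $C_t$ is the kernel of the linear map
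\[
\mathrm{Sym}^2\Lambda\to\wedge^2\Lambda,\qquad v^2\mapsto tv\wedge v .
\]
So $F_U$ is the sum of the Fourier coefficients $F_T$ over the forms $T(v)=\omega(tv,v)$, where $\omega$ is an alternating form on $\Lambda$. As $\dim\Lambda=3$, the form $\omega$ has a non-zero vector $v$ in its kernel, and then $T(v)=0$. The character given by $T$ is therefore trivial on the root subgroup spanned by $v^2$, which is conjugate to $Z'$. Hence $F_T=0$. Thus $F_U=0$, and Lemma \ref{L:mean} applies.
\end{proof}

\begin{prop}\label{P:pong}
If $\pi$ is anisotropic, then $\Theta(\pi)=0$.
\end{prop}
\begin{proof}
Let $F$ be the pullback of $\theta(\phi,\varphi)$ to $[\Sp_6]$. Since $\phi$ is arbitrary, it is enough to prove that $F=0$.

We first show that $F_{Z'}=0$. We have
\[
F_{Z'}(h)=\int_{[G]}\ \sum_{X_{11}=0}\phi_X(gh)\,\overline{\varphi(g)}\,dg .
\]
Let $X$ have rank one, with $X_{11}=0$. Its stabilizer is $G_A$, where $A$ is the unital algebra generated by its entries. We check that $A$ is generated by two elements. If all entries have trace zero, then by \eqref{E:rankone} they span a null subspace, which has dimension at most $2$. Otherwise $\gamma X\gamma^\top$ has a non-zero diagonal entry for some $\gamma\in\GL_3(k)$. This matrix has rank one and gives the same algebra, and \eqref{E:rankone} expresses one of its off-diagonal entries through the other two. Moreover, if $A$ is a division algebra then $X_{12}=X_{13}=0$ by \eqref{E:rankone}, so $A$ is commutative.

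Thus Proposition \ref{P:vanishing} applies to $A$. By Proposition \ref{P:minimal}(i) and \eqref{E:unfold}, the orbit of $X$ contributes nothing. Only $X=0$ remains:
\begin{equation}\label{E:FZ}
F_{Z'}(h)=\int_{[G]}\phi_{\mathcal N}(gh)\,\overline{\varphi(g)}\,dg .
\end{equation}
The right side is left invariant under $P'(k)$ and $N'(\A)$. The left side is left invariant under the normalizer of $Z'$ in $\Sp_6(k)$, which is another maximal parabolic. Together these generate a dense subgroup of $\Sp_6(\A)$, so $F_{Z'}$ is constant. The functional $\phi\mapsto F_{Z'}(1)$ is then invariant under $\Sp_6(\A)$. It is invariant under $\mathcal N(\A)$ by \eqref{E:FZ}, hence also under $\bar{\mathcal N}(\A)$. By \eqref{E:noinv} it is zero. So $F_{Z'}=0$.

The unipotent radical of every proper standard parabolic of $\Sp_6$ contains $Z'$. Hence $F$ is cuspidal. It has uniform moderate growth, so it decreases rapidly \cite[I.2.12]{MW95}. We can therefore lift it back to $G$:
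\[
\xi(g)=\int_{[\Sp_6]}\phi(gh)\,\overline{F(h)}\,dh .
\]
Let $f$ be a cubic form with $f_0\neq0$. Then
\[
\xi_f(g)=\int_{[\Sp_6]}\ \sum_w\phi_w(hg)\,\overline{F(h)}\,dh,
\]
where $w$ runs over the elements of the minimal orbit that restrict to $\psi_f$. Each such $w$ has a stabilizer of the form $C_t$. So $\xi_f=0$, by Proposition \ref{P:minimal}(ii), Lemma \ref{L:centralizer} and \eqref{E:unfold}. Every non-zero $f$ is $M(k)$-conjugate to one with $f_0\neq0$. By Lemma \ref{L:constant}, $\xi$ is constant. Since $\varphi$ is cuspidal,
\[
\int_{[\Sp_6]}|F(h)|^2\,dh=\int_{[G]}\xi(g)\,\overline{\varphi(g)}\,dg=0 .\qedhere
\]
\end{proof}

Propositions \ref{P:ping} and \ref{P:pong} prove the following theorem. In view of Lemma \ref{L:aniso}, it is Theorem A.

\begin{thm}\label{T:periods}
We have $\Theta(\pi)=0$ if and only if $\pi$ is anisotropic.
\end{thm}

\subsection{Closing the cycle}

\begin{thm}\label{T:sufficient}
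If $\pi$ satisfies \textup{(Loc)} and \textup{(L)}, then $\Theta(\pi)\neq0$, and $\pi$ has a non-zero Fourier coefficient of some type $k\times K$.
\end{thm}
\begin{proof}
By Theorem \ref{T:periods}, we must show that $\pi$ is not anisotropic. Suppose that it is. By Lemma \ref{L:constant}, $\pi$ has a non-zero coefficient for some $f\neq0$. This $f$ is not isotropic, so its type $E$ is a field. We apply Section \ref{S:eisenstein} to this $E$.

Let $m$ be the least order at $s=1/2$ of the functions $\ZZ_P(\Phi_s,\varphi)$, where $\Phi_s$ runs over the standard sections of $I(s)$ and $\varphi$ over $\pi$. The orders are bounded below, as they are for $\Eis_P$. By continuity, smooth holomorphic sections also give orders at least $m$. The zeta factors in Theorem \ref{T:segal} are finite and non-zero at $s=1/2$. So that theorem and (L) give $m\leq0$.

For a holomorphic section $\Phi_s$, the coefficient of $(s-\frac12)^m$ in $\ZZ_P(\Phi_s,\varphi)$ depends only on $\Phi_{1/2}$ and $\varphi$. It defines a non-zero pairing
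\[
\ell:I(1/2)\otimes\bar\pi\to\mathbb C,
\]
which is invariant under $G(k_v)$ for each finite $v$. Every element of $R$ is the value at $x=1$ of a holomorphic section $\mathsf A(x)\Phi_{(x,1-x)}$. Since $m\leq0$, Proposition \ref{P:second} shows that $\ell$ vanishes on $R\otimes\bar\pi$.

Among the pure tensors $\Phi=\otimes\Phi_v$ with $\ell(\Phi,\cdot)\neq0$, choose one with the fewest places at which $\Phi_v\notin R_v$. There is at least one such place $v$. By Proposition \ref{P:local}(i), $v$ is finite and $E_v$ is a field. Vary $\Phi_v$ and keep the other components fixed. By minimality, this gives a non-zero $G(k_v)$-invariant pairing between $I_v(1/2)/R_v$ and $\bar\pi_v\cong\pi_v^\vee$. So $\pi_v$ is a quotient of $I_v(1/2)/R_v$. By Proposition \ref{P:local}(ii), this contradicts (Loc).
\end{proof}

\section{Tempered representations}\label{S:tempered}

\begin{thm}\label{T:necessary}
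Suppose that $\Theta(\pi)\neq0$. Then \textup{(Loc)} holds. If $\pi_v$ is tempered for infinitely many $v$, then \textup{(L)} holds too.
\end{thm}
\begin{proof}
The map $(\phi,\varphi)\mapsto\theta(\phi,\varphi)(1)$ is a non-zero $G(\A)$-invariant pairing between $\Pi$ and $\bar\pi$. This gives (Loc).

Choose $\phi$ and $\varphi$ finite under maximal compact subgroups, with $\theta(\phi,\varphi)(1)\neq0$. By the correspondence of infinitesimal characters \cite{Li99}, $\theta(\phi,\varphi)$ is an automorphic form. By the matching of Hecke operators \cite[Theorem 1.1]{SW15}, it is a Hecke eigenform at almost all places, and its Satake parameters are the images of those of $\pi$ under $G_2(\mathbb C)\subset\Spin_7(\mathbb C)$. Pull it back to $\Sp_6$. Every irreducible automorphic representation is a constituent of one induced from cuspidal data \cite{La79}, and every cuspidal representation of $\Sp_{2n}$ has a weak lift to $\GL_{2n+1}$ \cite{CFK}. So there are unitary cuspidal representations $\tau_i$ of general linear groups, and real numbers $s_i$, such that
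\[
L(s,\pi_v)=\prod_iL(s+s_i,\tau_{i,v})
\]
for almost all $v$.

Take such a $v$ at which $\pi_v$ is tempered and everything is unramified. The Satake parameter of $\tau_{i,v}|\det|^{s_i}$ then has a determinant of absolute value $1$, which forces $s_i=0$. The complete function $L(s,\tau_i)$ does not vanish at $s=1$ \cite{JS76}, and its local factors have no pole there \cite{JS81}. This proves (L) for all large $S$. It follows for smaller $S$, because local factors have no zeros.
\end{proof}

\begin{rmk}
Theorem \ref{T:sufficient} also applies to non-tempered representations. Let $\pi$ have the long root Arthur parameter attached to a cuspidal representation $\tau$ of $\PGL_2$, as in \cite{BHLS}. Then
\[
L^S(s,\pi)=L^S(s-\tfrac12,\tau)\,L^S(s+\tfrac12,\tau)\,L^S(s,\mathrm{Sym}^2\tau),
\]
so (L) is equivalent to $L(\frac12,\tau)\neq0$. We expect that $\Theta(\pi)=0$ when this central value is zero, but we have not proved it.
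\end{rmk}

\appendix
\section{$G_2$-orbits on a flag variety of $\Spin_8$}\label{S:orbits}

Realize the split group $\Spin_8$ as the group of triples in $\mathrm{SO}(\OO)^3$ that preserve the form $\tr(xyz)$ on $\OO^3$ \cite{SV00}. It contains $G$ diagonally. The group $S_3$ acts on $\OO^3$ by cyclic permutations and by $(x,y,z)\mapsto(\bar x,\bar z,\bar y)$. It normalizes $\Spin_8$ and centralizes $G$. A cubic field $E$ gives a homomorphism $\mathrm{Gal}(\bar k/k)\to S_3$ with transitive image. Twisting by it gives the quasi-split group $H=H_E\supset G$.

The parabolic $Q_E$ corresponds to the three outer nodes of the Dynkin diagram. By triality \cite{Ti59}, the variety $Q_E\backslash H$ consists, over $\bar k$, of the triples of lines $(\langle x\rangle,\langle y\rangle,\langle z\rangle)$ in $\OO\otimes\bar k$ with
\[
\nr(x)=\nr(y)=\nr(z)=0,\qquad xy=yz=zx=0 .
\]
At a $k$-point, the Galois group permutes the three lines transitively, up to octonion conjugation.

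\begin{prop}\label{P:orbits}
Let $S\subset G$ be the stabilizer of a $k$-point of $Q_E\backslash H$. Then one of the following holds:
\begin{itemize}
\item $S$ lies in a maximal parabolic $k$-subgroup of $G$ and contains its unipotent radical;
\item $S=G_A$ for a subalgebra $A\cong M_2(k)$ of $\OO$.
\end{itemize}
\end{prop}
\begin{proof}
By transitivity, the traces of $x$, $y$ and $z$ are either all zero or all non-zero.

Suppose that they are zero. Then $x^2=0$ and $yx=\overline{xy}=0$, and likewise for the other products. So $x$, $y$ and $z$ span a null subspace, which is defined over $k$. The group $S$ lies in its stabilizer. The unipotent radical of that parabolic fixes the subspace pointwise, so it lies in $S$.

Suppose that the traces are non-zero, and scale them to be $1$. Then $x$, $y$ and $z$ are idempotents, and $S$ is the group that fixes all three. The unital algebra that they generate is Galois stable. It descends to a subalgebra $A\subset\OO$, and $S=G_A$. Over $\bar k$ we may move $x$ to the first diagonal Zorn matrix. The equations $xy=zx=0$ then give
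\[
x=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
y=\begin{pmatrix}0&0\\u'&1\end{pmatrix},\qquad
z=\begin{pmatrix}0&u\\0&1\end{pmatrix},
\]
and $yz=0$ says that $u\cdot u'=-1$. Hence $A$ is a quaternion algebra, and $G_A$ is isomorphic to the group of its elements of norm one \cite[Chapter 2]{SV00}. This group lies in a $k$-conjugate of $Q_E$. So it maps isogenously onto the quotient of $Q_E$ by its radical, which is the split group $\PGL_2$. Therefore $A$ is split.
\end{proof}

\end{document}
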